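\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[a4paper,hmargin=3cm,bottom=3.5cm,top=3.2cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aext}{ae}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lin}{\mathcal L}
\newcommand{\dd}{\mathrm d}
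\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear $C^1$ extension operators in Banach spaces:\\ the optimal hypothesis and a logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Whitney's $C^1$ extension theorem holds on the doubling subsets of a Banach space, with continuous linear operators and arbitrary Banach targets, if and only if the space has a Lipschitz $C^1$ bump function. In that case the norm of the operator is at most a universal multiple of the absolute Lipschitz extension constant of the set. This is sharp for finite sets, and it is $O(\log\lambda)$ for sets with doubling constant $\lambda$. Without linearity, real jets extend from compact and from closed doubling subsets of every Banach space.
\end{abstract}

\tableofcontents

\section{Introduction}

We study linear operators that extend first order jets from a closed subset $X$ of a Banach space $Y$ to $C^1$ maps on $Y$. We ask which assumption on $Y$ is needed for them to exist, and how large their norm has to be. Our starting point is the following infinite dimensional version of Whitney's theorem \cite{Whi}; the terminology is fixed in Section~\ref{sec:notation}.

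\begin{theorem*}[Bru\`e, Di Marino and Stra \cite{BDS}]
If the norm of $Y$ is $C^1$ away from the origin and $X\subset Y$ is closed and doubling, then every real Whitney jet on $X$ has a $C^1$ extension to $Y$, which depends linearly on the jet.
\end{theorem*}

The estimates behind this theorem are polynomial in the doubling constant $\lambda$. For Lipschitz maps, Lee and Naor \cite{LN} proved that the absolute extension constant satisfies $\aext(X)\lesssim\log\lambda$, and \cite{BDS} asks for a class of Banach spaces in which the $C^1$ construction has the same logarithmic behavior. We obtain the logarithmic bound for the operator in every space where continuous linear operators exist for all targets, and we identify these spaces.

\begin{theorem}\label{thm:main}
For a Banach space $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ admits a Lipschitz $C^1$ bump function.
\item For every Banach space $Z$ and every proper set $X\subset Y$ with $\aext(X)<\infty$ there is a Whitney operator $T$ for $Z$-valued jets on $X$ such that
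\begin{equation}\label{eq:main}
\Lip\bigl(T(f,L)\bigr)\lesssim \aext(X)\,\|(f,L)\|.
\end{equation}
\item Some nondegenerate segment in $Y$ admits, for every Banach space $Z$, a pointwise continuous Whitney operator for $Z$-valued jets.
\end{enumerate}
Moreover, if a nondegenerate segment admits a pointwise continuous Whitney operator for real jets, then $Y$ is an Asplund space.
\end{theorem}

The constant in \eqref{eq:main} does not depend on $Y$ or on the bump. In the setting of \cite{BDS} we get the following.

\begin{corollary}\label{cor:main}
If $Y$ has a Lipschitz $C^1$ bump, in particular if it has a $C^1$ norm, then every closed $X\subset Y$ with doubling constant $\lambda\ge2$ admits Whitney operators of norm $\lesssim\log\lambda$, for all Banach targets. A separable space without an equivalent $C^1$ norm has no pointwise continuous Whitney operator, even for real jets on a segment.
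\end{corollary}

Thus no such operator exists in $\ell_1$, $L_1[0,1]$ or $C[0,1]$. The estimate \eqref{eq:main} also covers sets that are not doubling, such as proper sets of finite Nagata dimension \cite{LS}, and it is sharp for every finite metric space (Remark~\ref{rem:sharp}). We do not improve the Lipschitz estimate of \cite{LN} itself, but any improvement of it passes to the $C^1$ problem through \eqref{eq:main}.

The obstruction in Theorem~\ref{thm:main} concerns only the operator. For the existence of an extension of a real jet, both hypotheses of \cite{BDS} can be dropped, apart from the local compactness that comes with doubling.

\begin{theorem}\label{thm:scalar}
Let $X$ be a proper subset of an arbitrary Banach space $Y$. Every real Whitney jet $(f,L)$ on $X$ has a $C^1$ extension to $Y$. If $X$ is compact and $\eps>0$, the extension can be taken with Lipschitz constant at most $\|(f,L)\|+\eps$.
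\end{theorem}

Extension theorems of class $C^1$ for general closed sets were proved by Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JS1,JS2} and by Johanis and Zaj\'i\v cek \cite{JZ}, following Azagra, Fry and Keener \cite{AFK}. They assume that Lipschitz maps on $Y$ can be approximated by Lipschitz $C^1$ maps, which forces the existence of a bump, and their extensions are limits of approximations chosen for each jet. From these papers we take the idea of patching local approximations with a partition of unity, and the iteration in Section~\ref{sec:scalar}. Our Lemma~\ref{lem:rough} is a variant of the classical argument that rough norms exclude smooth bumps, see \cite{LW} and \cite[Chapter III]{DGZ}.

The paper is organized as follows. Section~\ref{sec:partitions} contains the partitions of unity and the cut-off functions. In Section~\ref{sec:projections} we build smooth random projections and use them to approximate a jet at one scale. Theorem~\ref{thm:main} is proved in Section~\ref{sec:linear} and Theorem~\ref{thm:scalar} in Section~\ref{sec:scalar}.

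\subsection{Notation and preliminaries}\label{sec:notation}

Banach spaces are real. We write $|\cdot|$ for the norm of vectors, $\|\cdot\|$ for the norm of operators and functionals, $B(y,r)$ and $\bar B(y,r)$ for open and closed balls, and $d_K$ for the distance from a set $K$. Differentiability is in the sense of Fr\'echet. A \emph{bump} is a nonzero real function with bounded support. The symbol $\lesssim$ hides a universal constant.

A nonempty set $X\subset Y$ is \emph{proper} if its intersections with closed balls are compact. Closed doubling sets are proper. We denote by $\aext(X)$ the infimum of the numbers $M\ge1$ such that every Lipschitz map $f$ from $X$ to a Banach space extends to every metric space containing $X$ with Lipschitz constant at most $M\Lip(f)$.

\begin{definition}
A $Z$-valued \emph{Whitney jet} on $X$ is a pair of continuous maps $f:X\to Z$ and $L:X\to\Lin(Y,Z)$ such that
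\[
\frac{|f(x')-f(x)-L_x(x'-x)|}{|x'-x|}\to0
\]
when $x\ne x'$ tend to a common point of $X$. We set
\[
P_x(y)=f(x)+L_x(y-x),\qquad \|(f,L)\|=\max\Bigl\{\Lip(f),\ \sup_{x\in X}\|L_x\|\Bigr\}\in[0,\infty].
\]
An \emph{extension} of the jet is a map $\tilde f\in C^1(Y;Z)$ with $\tilde f(x)=f(x)$ and $\dd\tilde f_x=L_x$ for $x\in X$. A \emph{Whitney operator} is a linear map $T$ that assigns an extension to every jet. Its \emph{norm} is the least $M$ with $\Lip(T(f,L))\le M\|(f,L)\|$. For compact $X$, we call $T$ \emph{pointwise continuous} if, for each $y\in Y$, the map $(f,L)\mapsto T(f,L)(y)$ is continuous for the norm $\sup|f|+\|(f,L)\|$.
\end{definition}

For $X$ proper and $K\subset X$ compact we put
\[
\omega(r)=\sup_{a\in K}\Bigl(\Lip\bigl((f-L_a)|_{X\cap B(a,6r)}\bigr)+\sup_{x\in X\cap B(a,6r)}\|L_x-L_a\|\Bigr).
\]
This function is nondecreasing and at most $4\|(f,L)\|$. By compactness it is finite and tends to $0$ as $r\to0$.

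Two elementary facts will be used repeatedly. By the Hahn--Banach theorem, for every finite $F\subset Y$ there is a linear map $J:Y\to\ell_\infty^N$ of norm at most $1$ that is isometric on $F$. By convolution, a Lipschitz map from $\ell_\infty^N$ to a Banach space is a uniform limit of smooth maps with no larger Lipschitz constant.

We also need three classical results, all of which can be found in \cite[Chapters I and II]{DGZ}.
\begin{itemize}
\item If $W$ is not Asplund, there are $\eps>0$ and a nonempty weak$^*$ compact set $C$ in the unit ball of $W^*$ whose nonempty relatively weak$^*$ open subsets all have diameter greater than $\eps$.
\item A separable Asplund space has an equivalent norm that is $C^1$ away from $0$.
\item (Ekeland's principle.) If $\Theta$ is continuous and bounded above on a complete metric space $(M,d)$, then for all $v_0\in M$ and $c>0$ there is $v$ with $\Theta(v)\ge\Theta(v_0)$ and $\Theta(v')\le\Theta(v)+c\,d(v,v')$ for every $v'$.
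\end{itemize}

\section{Whitney-type partitions}\label{sec:partitions}

We separate the two roles of a Whitney partition, which are to localize along the set and to select a scale. The first needs no assumption on $Y$, because finitely many functionals suffice for it. The size of the gradients will be irrelevant.

\begin{lemma}[Partition along a compact set]\label{lem:partition}
Let $K\subset Y$ be compact and nonempty, and let $r>0$. There are a finite set $A\subset K$ and $C^1$ functions $\psi_a:Y\to[0,1]$, $a\in A$, such that $\sum_a\psi_a=1$, the number $\Lambda=\sup_y\sum_a\|\dd(\psi_a)_y\|$ is finite, and
\begin{equation}\label{eq:support}
x\in K,\quad |y-x|\le r,\quad y\in\supp\psi_a\qquad\Longrightarrow\qquad |x-a|\le5r.
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite $A\subset K$ with $d_A<r$ on $K$, and $J:Y\to\ell_\infty^N$ isometric on $A$. The balls $B(Ja,2r)$ cover the closed $r$-neighborhood $Q$ of $JK$. Take a smooth partition of unity on $\ell_\infty^N$ subordinate to these balls and to the complement of $Q$, and add the last function to one of the others. The resulting functions are constant outside a compact set. Let $\psi_a$ be their compositions with $J$.

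If $x,y,a$ are as in \eqref{eq:support}, then $Jy\in Q$, so $|Jy-Ja|<2r$. Taking $a'\in A$ with $|x-a'|<r$ we get $|a-a'|=|Ja-Ja'|<4r$, hence $|x-a|<5r$.
\end{proof}

The bump is used only to select the scale. Averaging over many scales makes the estimate independent of it.

\begin{lemma}[Cut-off functions]\label{lem:cutoff}
Suppose that $Y$ has a Lipschitz $C^1$ bump. For every nonempty compact $K\subset Y$ and $s>0$ there are $s'\in(0,s)$ and a $C^1$ function $\theta:Y\to[0,1]$ such that $\theta=1$ where $d_K\le s'$, $\theta=0$ where $d_K\ge s$, and
\[
d_K(y)\,\|\dd\theta_y\|\le1\qquad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
After a translation, a dilation and a composition with a real function, the bump $b$ takes values in $[0,1]$, equals $1$ on some ball $B(0,2\rho)$ with $\rho<1$, and vanishes outside $B(0,1)$. Given $t>0$, choose a finite $F\subset K$ with $d_F<\rho t$ on $K$. The function $\max_{a\in F}b((y-a)/t)$ equals $1$ where $d_K\le\rho t$ and $0$ where $d_K\ge t$. Replace the maximum by a smooth $1$-Lipschitz function on $\ell_\infty^{F}$ within $1/4$ of it, and compose with a smooth $4$-Lipschitz function $\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$.

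We obtain a $C^1$ function $\theta_t:Y\to[0,1]$ with the same values on those two sets and with $\Lip(\theta_t)\le4\Lip(b)/t$. Its differential vanishes unless $\rho t<d_K<t$. Take an integer $M\ge4\Lip(b)$ and set
\[
\theta=\frac1M\sum_{j=0}^{M-1}\theta_{\rho^js},\qquad s'=\rho^Ms.
\]
At each point at most one term has nonzero differential, and the estimate follows.
\end{proof}

\section{Random projections}\label{sec:projections}

A random projection in the sense of \cite{Oht,AP,BDS} is a measure-valued map that sends $x\in X$ to $\delta_x$. We allow signed measures, and we require this identity only approximately. In exchange, the map will be smooth on all of $Y$.

Assume that $X$ is proper, $0\in X$ and $\aext(X)<\infty$. Let $\F(X)$ be the Lipschitz-free space over $X$, with its isometric embedding $x\mapsto\delta_x$. Every Lipschitz map $h:X\to Z$ induces a continuous affine map $\langle h,\cdot\rangle:\F(X)\to Z$ with $\langle h,\delta_x\rangle=h(x)$. This map has Lipschitz constant $\Lip(h)$ and depends linearly on $h$.

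\begin{lemma}[Smooth random projection]\label{lem:projection}
For every compact $K\subset X$ and $\eta>0$ there is a $C^1$ map $\Pi:Y\to\F(X)$ with $\Lip(\Pi)\le2\aext(X)$ and $|\Pi(x)-\delta_x|\le\eta$ for $x\in K$.
\end{lemma}

\begin{proof}
Let $F\subset K$ be a finite $\eta'$-net and let $J:Y\to\ell_\infty^N$ be isometric on $F$. Glue $X$ and $\ell_\infty^N$ by identifying $F$ with $JF$, with the distance
\[
d(x,v)=\min_{a\in F}\bigl(|x-a|+|Ja-v|\bigr),\qquad x\in X,\ v\in\ell_\infty^N.
\]
The resulting metric space contains both pieces isometrically. Extend $\delta$ to it with Lipschitz constant at most $2\aext(X)$, restrict the extension to $\ell_\infty^N$, smooth it with uniform error $\eta'$, and compose with $J$. The error on $K$ is at most $(2\aext(X)+2)\eta'$.
\end{proof}

\begin{proposition}[Approximation at one scale]\label{prop:approx}
Let $K\subset X$ be compact, $r>0$, and let $\Lambda$ be given by Lemma~\ref{lem:partition}. For every $\eta>0$ there is a linear map $(f,L)\mapsto g\in C^1(Y;Z)$, defined on Whitney jets on $X$, such that
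\begin{align}
|g(y)-P_x(y)|&\lesssim\aext(X)\,\omega(r)\,\bigl(|y-x|+\eta\bigr),\label{eq:approx0}\\
\|\dd g_y-L_x\|&\lesssim\aext(X)\,\omega(r)\,\bigl(1+\Lambda(|y-x|+\eta)\bigr)\label{eq:approx1}
\end{align}
whenever $x\in K$ and $|y-x|\le r$. If $0\in K\subset\bar B(0,r)$, one can take $\Lambda=0$, and the estimates hold for all $x\in K$ and $y\in Y$.
\end{proposition}

\begin{proof}
Let $\psi_a$ and $\Pi$ be given by Lemmas~\ref{lem:partition} and~\ref{lem:projection}. In the last case use instead $A=\{0\}$ and $\psi_0=1$. For $a\in A$ define on $X$
\[
h_a(x)=\min\bigl\{1,(6-|x-a|/r)_+\bigr\}\,\bigl(f(x)-P_a(x)\bigr).
\]
The map $f-P_a$ vanishes at $a$ and is $\omega(r)$-Lipschitz on $X\cap B(a,6r)$, so $\Lip(h_a)\le7\omega(r)$. Set
\[
u_a(y)=P_a(y)+\langle h_a,\Pi(y)\rangle,\qquad g=\sum_a\psi_au_a.
\]
Let $x,y$ be as in the statement and suppose that $y\in\supp\psi_a$. Then $|x-a|\le5r$, so $h_a(x)=f(x)-P_a(x)$ and
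\[
u_a(y)-P_x(y)=(L_a-L_x)(y-x)+\langle h_a,\Pi(y)\rangle-\langle h_a,\delta_x\rangle.
\]
Hence $u_a$ satisfies \eqref{eq:approx0}, and $\|\dd(u_a)_y-L_x\|\lesssim\aext(X)\omega(r)$. Averaging gives \eqref{eq:approx0} for $g$. The estimate \eqref{eq:approx1} follows from
\[
\dd g_y-L_x=\sum_a\psi_a(y)\bigl(\dd(u_a)_y-L_x\bigr)+\sum_a\bigl(u_a(y)-P_x(y)\bigr)\,\dd(\psi_a)_y.\qedhere
\]
\end{proof}

\section{Linear extension operators}\label{sec:linear}

\subsection{Construction}

The $n$-th approximation will be used only at distance at most $1/\Lambda_n$ from the set. This is why the gradients of the partitions do not enter the final bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
We may assume that $0\in X$. We first extend the jet from a compact set $K$ with $0\in K\subset X$. Choose $r_0>0$ with $K\subset\bar B(0,r_0)$ and put $r_n=2^{-n}r_0$. Let $\Lambda_0=0$, and for $n\ge1$ let $\Lambda_n$ be given by Lemma~\ref{lem:partition} at scale $r_n$. Starting from $s_0=s_0'=\infty$, define
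\[
s_n=\min\{r_n,\ 1/\Lambda_n,\ s_{n-1}'/2\},
\]
and let $\theta_n$ and $s_n'$ be given by Lemma~\ref{lem:cutoff} with $s=s_n$. For $n\ge0$ let $g_n$ be given by Proposition~\ref{prop:approx} with $r=r_n$ and $\eta=s_{n+1}'$. Set $\tilde f=f$ on $K$ and
\[
\tilde f=g_0+\sum_{n\ge1}\theta_n(g_n-g_{n-1})\qquad\text{on }Y\setminus K.
\]
The sum is locally finite on $Y\setminus K$, and $\tilde f$ depends linearly on the jet.

Fix $y\notin K$, let $x$ be a nearest point of $K$, and put $d=|y-x|$. Let $n\ge0$ be such that $s_{n+1}<d\le s_n$. If $d<s_n'$, then $\tilde f=g_n$ near $y$. Otherwise $n\ge1$ and $\tilde f=\theta_ng_n+(1-\theta_n)g_{n-1}$ near $y$. In both cases each $g_j$ that occurs satisfies $s_{j+1}'\le d\le s_j$, and therefore $\Lambda_j(d+s_{j+1}')\le2$. From \eqref{eq:approx0}, \eqref{eq:approx1} and $d\,\|\dd(\theta_n)_y\|\le1$ we get
\begin{equation}\label{eq:whitney}
\frac{|\tilde f(y)-P_x(y)|}{|y-x|}+\|\dd\tilde f_y-L_x\|\lesssim\aext(X)\,\omega(2r_n).
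\end{equation}

Let now $y\to x_0\in K$ with $y\notin K$. Then $n\to\infty$, so the right hand side of \eqref{eq:whitney} tends to $0$. Moreover $|x-x_0|\le2|y-x_0|$, so
\[
P_x(y)-P_{x_0}(y)=f(x)-P_{x_0}(x)+(L_x-L_{x_0})(y-x)=o(|y-x_0|).
\]
Together with the Whitney condition on $K$, this shows that $\tilde f$ is differentiable at $x_0$ with differential $L_{x_0}$, and that $\dd\tilde f$ is continuous at $x_0$. Thus $\tilde f\in C^1(Y;Z)$, and \eqref{eq:whitney} gives $\Lip(\tilde f)\lesssim\aext(X)\|(f,L)\|$.

To pass to the whole of $X$, apply Lemma~\ref{lem:cutoff} to the set $\{0\}$ with $s=1$, and put $R=2/s'$ and $\chi_k(y)=\theta(y/R^k)$. The functions $\varphi_0=\chi_0$ and $\varphi_k=\chi_k-\chi_{k-1}$, $k\ge1$, form a locally finite partition of unity. They satisfy $\supp\varphi_k\subset\bar B(0,R^k)$ and $|y|\sum_k\|\dd(\varphi_k)_y\|\le2$. Let $\tilde f_k$ be the map constructed above for $K=X\cap\bar B(0,R^k)$, and define
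\[
T(f,L)=\sum_k\varphi_k\tilde f_k.
\]
Since $\sum_k\dd\varphi_k=0$, this is an extension of the jet, and its differential is
\[
\sum_k\varphi_k\,\dd\tilde f_k+\sum_k\bigl(\tilde f_k-f(0)\bigr)\,\dd\varphi_k.
\]
As $|\tilde f_k(y)-f(0)|\le\Lip(\tilde f_k)|y|$, we obtain \eqref{eq:main}.
\end{proof}

The implication (ii)$\Rightarrow$(iii) is immediate, since a segment has $\aext(X)=1$.

\begin{remark}[Sharpness]\label{rem:sharp}
Embed a finite metric space $X$ isometrically in $Y=\ell_\infty^N$, with $0\in X$, and let $T$ be a Whitney operator of norm $M$ for real jets. For $y\in Y$, the functional $f\mapsto T(f,0)(y)$ on the functions vanishing at $0$ is an element of $\F(X)$. This defines an $M$-Lipschitz extension of $\delta$ to $Y$. Every metric space containing $X$ has a $1$-Lipschitz map into $\ell_\infty^N$ that fixes $X$, so $\aext(X)\le\max\{M,1\}$. Hence \eqref{eq:main} is optimal for $X$ up to a universal factor. Naor and Rabani \cite{NR} found $n$-point spaces with $\aext(X)\gtrsim\sqrt{\log n}$. Therefore the bound in Corollary~\ref{cor:main} cannot be lowered below the order $\sqrt{\log\lambda}$.
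\end{remark}

\subsection{Necessity of smoothness}

We now prove (iii)$\Rightarrow$(i) and the last assertion of Theorem~\ref{thm:main}. From an operator on a segment we extract functions that look like a given linear functional at a given scale, and whose sums over many scales are uniformly Lipschitz. If the space is not smooth, we then find one small displacement that is detected at many scales at once, which is a contradiction.

We may assume that $Y$ is infinite dimensional and that the segment $X$ is centered at $0$, with unit direction $e$. Write $Y=\R e\oplus W$ with $W$ a closed hyperplane, and let $\pi:Y\to W$ be the projection. If $W$ has a Lipschitz $C^1$ bump, or is Asplund, then the same holds for $Y$. Let $B$ be the open unit ball of $W$ and $B^*$ the closed unit ball of $W^*$.

\begin{lemma}\label{lem:truncations}
Suppose that $X$ admits a pointwise continuous Whitney operator for $Z$-valued jets. Then there are $\kappa\ge1$ and linear maps $S_r:\Lin(W,Z)\to C^1(B;Z)$, $0<r<1$, such that
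\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dd(S_r\ell)_0=\ell$;
\item $|S_r\ell|\le2\kappa r\|\ell\|$ on $B$;
\item whenever $r_1>\dots>r_{N+1}$,
\[
\Lip\Bigl(\sum_{n=1}^N(S_{r_n}-S_{r_{n+1}})\ell_n\Bigr)\le2\kappa\max_n\|\ell_n\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in C(X;\Lin(W,Z))$ the pair $(0,a\pi)$ is a Whitney jet. Let $F_a$ be its extension. The sets $\{a:\Lip(F_a|_{B(0,1/j)})\le j\}$, $j\in\mathbb N$, are closed by pointwise continuity. They are convex and symmetric, and they cover the space. By Baire's theorem one of them is a neighborhood of $0$. After a dilation of $Y$ we may therefore assume that $X\supset[-3,3]e$ and that, for some $\kappa\ge1$,
\[
\|\dd(F_a)_y\|\le\kappa\|a\|_\infty\qquad\text{for all $a$ and all }|y|<3.
\]
Let $\alpha_{r,t}(se)=(1-|s-t|/r)_+$ and define
\[
S_r\ell(w)=\int_1^2\bigl[F_{\alpha_{r,t}\ell}(w+te)-F_{\alpha_{r,t}\ell}(w)\bigr]\,\dd t,\qquad w\in B.
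\]
The differential $\dd(F_{\alpha_{r,t}\ell})_y$ is bounded and jointly continuous in $(t,y)$ for $|y|<3$, so $S_r\ell$ is $C^1$. Since $\alpha_{r,t}(te)=1$ and $\alpha_{r,t}(0)=0$ for $t\in[1,2]$, we get (a). The function $\alpha_{r,t}$ is nondecreasing in $r$, so $\sum_n|\alpha_{r_n,t}-\alpha_{r_{n+1},t}|\le1$, and (c) follows by linearity. Finally,
\[
S_r\ell(w)=\int_1^2\!\!\int_0^t\partial_eF_{\alpha_{r,t}\ell}(w+se)\,\dd s\,\dd t=\int_0^2\partial_eF_{\beta_s\ell}(w+se)\,\dd s,
\]
where $\beta_s=\int_{\max\{1,s\}}^2\alpha_{r,t}\,\dd t$. Since $0\le\beta_s\le r$, this gives (b).
\end{proof}

In both proofs below we fix a small $\eta>0$ and use this lemma to produce radii with $\rho_1\le1/4$ and $\rho_{n+1}\le\rho_n/4$, sets $C_n\subset B^*$, and real functions $g_n^\ell\in C^1(B)$, linear in $\ell\in W^*$, such that
\begin{gather}
|g_n^\ell(w)-g_n^\ell(w')-\ell(w-w')|\le\eta\rho_n\qquad\text{for }\ell\in C_n,\ |w|,|w'|\le\rho_n,\label{eq:scale}\\
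\Lip\Bigl(\sum_ng_n^{\ell_n}\Bigr)\le2\kappa\qquad\text{for all finite sums with }\ell_n\in B^*.\label{eq:sum}
\end{gather}
The next lemma is their common part. Its hypothesis says that the functions chosen up to step $k$ hardly notice the later steps.

\begin{lemma}[Deleting the first step]\label{lem:shift}
Assume \eqref{eq:scale} and \eqref{eq:sum} for $n\le N$. Put $m=\rho_N$, $A_n=\lfloor\rho_n/m\rfloor$ and $A=A_1$. For $k\ge1$ and $n\le N$, let $v_k\in W$ with $|v_k|\le m$ and let $\ell_{k,n}\in C_n$. Write $y_{i,k}=v_{i+1}+\dots+v_k$ for $0\le i\le k$, and suppose that
\begin{equation}\label{eq:causal}
\bigl|g_n^{\ell_{k,n}}(y_{i,j})-g_n^{\ell_{k,n}}(y_{i,j-1})\bigr|\le\frac m{NA}\qquad\text{whenever }i\le k<j\le i+A.
\end{equation}
Then
\begin{equation}\label{eq:shift}
\limsup_{I\to\infty}\frac1I\sum_{k=A}^I\sum_{n=1}^N\frac{\ell_{k,n}(y_{k-A_n,k})}{A_nm}\le2\kappa+2+2\eta N.
\end{equation}
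\end{lemma}

\begin{proof}
Note that $\rho_n/2\le A_nm\le\rho_n$. In particular all the points that occur lie in $\bar B(0,1/4)$. For $i<k\le i+A_n$ set
\[
\Delta_n(i,k)=g_n^{\ell_{k,n}}(y_{i,k})-g_n^{\ell_{k,n}}(y_{i+1,k}),
\]
so that $|\Delta_n(i,k)|\le2\kappa m$. Fix $i\ge0$ and choose $k_n\in\{i+1,\dots,i+A_n\}$ for each $n$. Apply \eqref{eq:sum}, with the functionals $\ell_{k_n,n}$, to the points $y_{i,i+A}$ and $y_{i+1,i+A}$, which are at distance at most $m$. In the $n$-th term use \eqref{eq:causal} to remove the vectors $v_j$ with $j>k_n$. The total error is at most $2m$, so
\[
\sum_n\Delta_n(i,k_n)\le(2\kappa+2)m.
\]
Averaging over the choices of the $k_n$ and summing over $0\le i<I$ gives
\[
\sum_{n=1}^N\frac1{A_nm}\sum_{i=0}^{I-1}\sum_{k=i+1}^{i+A_n}\Delta_n(i,k)\le(2\kappa+2)I.
\]
For fixed $k$ with $A\le k\le I$ the sum over $i$ telescopes, and by \eqref{eq:scale}
\[
\sum_{i=k-A_n}^{k-1}\Delta_n(i,k)=g_n^{\ell_{k,n}}(y_{k-A_n,k})-g_n^{\ell_{k,n}}(0)\ge\ell_{k,n}(y_{k-A_n,k})-2\eta A_nm.
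\]
There are at most $2NA^2$ remaining terms. Divide by $I$ and let $I\to\infty$.
\end{proof}

For real jets, the steps $v_k$ come from the following lemma.

\begin{lemma}\label{lem:rough}
Let $U\subset B^*$ be a nonempty set whose nonempty relatively weak$^*$ open subsets all have diameter greater than $\eps>0$. Let $\phi_1,\dots,\phi_q$ be $C^1$ functions on a neighborhood of $\bar B(0,m)\subset W$, and let $\tau>0$. Then there are $v\in\bar B(0,m)$ and $\ell\in U$ such that $\ell(v)>\eps m/5$ and $|\phi_i(v)-\phi_i(0)|\le\tau$ for all $i$.
\end{lemma}

\begin{proof}
Put $p(v)=\sup_{\ell\in U}\ell(v)$ and $\phi=\sum_i(\phi_i-\phi_i(0))^2$. Apply Ekeland's principle on $\bar B(0,m)$, with $v_0=0$ and $c=\eps/8$, to
\[
\Theta(v)=p(v)-\frac\eps4|v|-\frac m{\tau^2}\,\phi(v).
\]
Let $v$ be the point obtained, and suppose that $|v|<m$. Since $\phi$ is differentiable at $v$,
\[
p(v+u)+p(v-u)-2p(v)\le\frac{3\eps}4|u|+o(|u|)\qquad\text{as }u\to0.
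\]
On the other hand, for every $t>0$ the slice $\{\ell\in U:\ell(v)>p(v)-t^2\}$ contains $\ell,\ell'$ with $(\ell-\ell')(u)>\eps t$ for some $u$ of norm $t$. For this $u$ the left hand side is at least $\eps t-2t^2$, a contradiction for small $t$. Hence $|v|=m$. From $\Theta(v)\ge0$ and $p(v)\le m$ we get $p(v)\ge\eps m/4$ and $\phi(v)\le\tau^2$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:truncations} with $Z=\R$, and suppose that $W$ is not Asplund. Take $C\subset B^*$ and $\eps$ as in Section~\ref{sec:notation}, and give $C$ the weak$^*$ topology. Let $\eta=\eps/20$ and fix $N>10(2\kappa+2)/\eps$.

We choose the scales inductively, starting from $r_1=1/2$ and $V_0=C$. Given $r_n$ and a nonempty open set $V_{n-1}\subset C$, consider
\[
C_{n,\rho}=\bigl\{\ell\in C:\ \|\dd(S_{r_n}\ell)_w-\ell\|\le\eta/4\ \text{ for all }|w|\le\rho\bigr\}.
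\]
By (a), these sets increase to $C$ as $\rho\downarrow0$. As $V_{n-1}$ is a Baire space, there is a nonempty open set $V_n\subset V_{n-1}$ contained in the closure of $C_{n,\rho}$ for all small $\rho$. Choose such a $\rho=\rho_n$, at most $1/4$ and at most $\rho_{n-1}/4$ if $n>1$, and put $C_n=C_{n,\rho_n}$. Then choose $r_{n+1}<r_n$ with $2\kappa r_{n+1}\le\eta\rho_n/4$. The functions
\[
g_n^\ell=(S_{r_n}-S_{r_{n+1}})\ell
\]
satisfy \eqref{eq:scale} by the definition of $C_n$ and (b), and they satisfy \eqref{eq:sum} by (c). Every nonempty open subset of $U_0=V_N$ meets each of $C_1,\dots,C_N$.

Let $m$ and $A$ be as in Lemma~\ref{lem:shift}. Suppose that $v_k$, $\ell_{k,n}$ and nonempty open sets $U_k\subset U_0$ have been chosen for $k<j$. Apply Lemma~\ref{lem:rough} to $U_{j-1}$, with $\tau=m/(NA)$, and to the finitely many functions
\[
v\mapsto g_n^{\ell_{k,n}}(y_{i,j-1}+v),\qquad i\le k<j\le i+A,\quad n\le N.
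\]
We get a vector $v_j$ for which \eqref{eq:causal} holds and $U_j=\{\ell\in U_{j-1}:\ell(v_j)>\eps m/5\}$ is nonempty. Choose $\ell_{j,n}\in U_j\cap C_n$.

By construction $\ell_{k,n}(v_i)>\eps m/5$ for all $i\le k$. So \eqref{eq:shift} gives $\eps N/5\le2\kappa+2+\eps N/10$, against the choice of $N$.
\end{proof}

With all targets available we can reach the bump itself. The linear growth of the sums $y_{i,k}$ now has to be deduced from the operator.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Apply Lemma~\ref{lem:truncations} with $Z=\ell_1(W)$, and suppose that $W$ has no Lipschitz $C^1$ bump. Let $\iota_n:W\to Z$ and $p_n:Z\to W$ be the coordinate injections and projections, and put $\eta=1/(16\kappa)$.

\emph{Step 1: the scales.} Starting from $r_1=1/2$, use (a) to choose $\rho_n$, decreasing as required, with $\|\dd(S_{r_n}\iota_n)_w-\iota_n\|\le\eta/4$ for $|w|\le\rho_n$. Then choose $r_{n+1}<r_n$ with $2\kappa r_{n+1}\le\eta\rho_n/4$. For all $n\ge1$ set
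\[
G_n=(S_{r_n}-S_{r_{n+1}})\iota_n,\qquad g_n^\ell=\ell\circ p_n\circ G_n,\qquad C_n=B^*.
\]
Then \eqref{eq:scale} holds. Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs. For finitely many $z_n\in\ell_1(W)$, Jensen's inequality in each coordinate gives $\sum_n|p_nz_n|\le\E|\sum_n\sigma_nz_n|$. Applying this to $z_n=G_n(w)-G_n(w')$ and using (c), we obtain \eqref{eq:sum}.

\emph{Step 2: the directions.} Fix $N>8\kappa(2\kappa+2)$, let $m$, $A_n$ and $A$ be as in Lemma~\ref{lem:shift}, and note that $A\ge4^{N-1}\ge N$. Put
\[
\tau=\min\Bigl\{\frac m{NA},\ \frac{\rho_A}{16A}\Bigr\}.
\]
We construct unit vectors $e_k\in W$ and finite sets $\{0\}=D_0\subset D_1\subset\dots\subset B^*$. The set $D_k$ is chosen to contain a norming functional for each vector $\sum_{j\le k}c_je_j$ with $c_j\in\{0,\pm1\}$. The vector $e_k$ is chosen so that
\begin{equation}\label{eq:freeze}
|g_n^\ell(x+te_k)-g_n^\ell(x)|\le\tau
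\end{equation}
for all $n\le A$, $\ell\in D_{k-1}$, $|t|\le1/4$ and $x\in\operatorname{span}(e_1,\dots,e_{k-1})$ with $|x|\le1/4$.

To see that this is possible, recall that the $g_n^\ell$ are $2\kappa$-Lipschitz. It is therefore enough to obtain the bound $\tau/2$ for $(x,t)$ in a fixed finite net. Let $\phi(v)$ be the sum of the squares of the finitely many corresponding differences $g_n^\ell(x+tv)-g_n^\ell(x)$. This function is Lipschitz and $C^1$ on $B(0,2)$, and $\phi(0)=0$. Suppose that $\phi\ge c>0$ on the unit sphere, and take a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[c/2,\infty)$. Then $\chi\circ\phi$, extended by zero outside $B$, is a Lipschitz $C^1$ bump. So the infimum of $\phi$ on the sphere is $0$, and $e_k$ exists.

\emph{Step 3: linear growth.} We claim that
\begin{equation}\label{eq:growth}
\E\Bigl|\sum_{j=k-q+1}^k\sigma_je_j\Bigr|\ge\frac q{4\kappa}\qquad\text{for }1\le q\le A,\ k\ge q.
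\end{equation}
For $n\le q$ put $u_n=e_{k+1-n}$, choose $\ell_n\in D_{k+1-n}$ with $\ell_n(u_n)=1$, and write $g_n=g_n^{\ell_n}$. Let $x=\sum_nt_nu_n$, where the $t_n$ are independent and uniform in $[0,\rho_n/2]$. The vectors $u_1,\dots,u_{n-1}$ were chosen after $\ell_n$. By \eqref{eq:freeze}, removing them from $x$ in this order changes $g_n(x)$ by at most $A\tau$. What remains has norm at most $\rho_n$, so \eqref{eq:scale} applies to it. Integrating first in $t_n$, we find
\begin{align*}
\E\,\dd(g_n)_x(u_n)&=\frac2{\rho_n}\,\E\bigl[g_n(x|_{t_n=\rho_n/2})-g_n(x|_{t_n=0})\bigr]\\
&\ge\frac2{\rho_n}\Bigl(\frac{\rho_n}2-\eta\rho_n-2A\tau\Bigr)\ge\frac12.
\end{align*}
On the other hand, for every fixed $x$, \eqref{eq:sum} gives
\[
\sum_n\dd(g_n)_x(u_n)=\E\,\dd\Bigl(\sum_n\sigma_ng_n\Bigr)_x\Bigl(\sum_n\sigma_nu_n\Bigr)\le2\kappa\,\E\Bigl|\sum_n\sigma_nu_n\Bigr|.
\]
This proves \eqref{eq:growth}.

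\emph{Step 4: conclusion.} Put $v_k=m\sigma_ke_k$. For $k\ge A$ let $\ell_{k,n}\in D_k$ be norming for $y_{k-A_n,k}$, and for $k<A$ let $\ell_{k,n}=0$. By \eqref{eq:freeze}, the condition \eqref{eq:causal} holds for every choice of signs, and hence so does \eqref{eq:shift}. The averages in \eqref{eq:shift} lie in $[0,N]$. Taking expectations, Fatou's lemma and \eqref{eq:growth} yield
\[
\frac N{4\kappa}\le2\kappa+2+\frac N{8\kappa},
\]
against the choice of $N$.
\end{proof}

Theorem~\ref{thm:main} is proved. Corollary~\ref{cor:main} follows from it, from the estimate $\aext(X)\lesssim\log\lambda$ of \cite{LN}, and from the renorming theorem for separable Asplund spaces.

\section{Nonlinear extensions}\label{sec:scalar}

In this section $Y$ is an arbitrary Banach space and jets are real. No cut-off around the set is available, so we truncate the values of the local approximations instead.

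\begin{lemma}\label{lem:scalar}
Let $(f,L)$ be a real Whitney jet on a compact set $K\subset Y$, and let $\eps>0$. There is $g\in C^1(Y)$ such that $\Lip(g)\le\|(f,L)\|+\eps$ and, on $K$,
\[
\sup|f-g|\le\eps,\qquad\|(f-g,\,L-\dd g)\|\le\eps.
\]
\end{lemma}

\begin{proof}
It is enough to get these bounds with $5\eps$ in place of $\eps$. First note that a real $c$-Lipschitz function on a compact set is a uniform limit, on that set, of $c$-Lipschitz $C^1$ functions on $Y$. Indeed, restrict it to a finite net $F$, transfer it to $JF\subset\ell_\infty^N$, extend it by McShane's formula, smooth it, and compose with $J$.

Let $M=\|(f,L)\|$. Choose $r$ with $\omega(r)\le\eps$, where $X=K$, and let $\psi_a$ and $\Lambda$ be given by Lemma~\ref{lem:partition}. Take $0<\eta\le\eps\min\{1,r,1/\Lambda\}$. Choose an $M$-Lipschitz $h\in C^1(Y)$ within $\eta$ of $f$ on $K$. For each $a$ choose an $\eps$-Lipschitz $h_a\in C^1(Y)$ within $\eta$ of $f-L_a$ on $K\cap\bar B(a,5r)$, and put $u_a=L_a+h_a$. Let $\beta:\R\to[-3\eta,3\eta]$ be smooth, with $0\le\beta'\le1$ and $\beta(t)=t$ for $|t|\le2\eta$. Define
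\[
g=h+\sum_a\psi_a\,\beta(u_a-h).
\]
With $\beta$ and $\beta'$ evaluated at $u_a-h$, we have
\[
\dd g=\sum_a\psi_a\bigl[(1-\beta')\,\dd h+\beta'\,\dd u_a\bigr]+\sum_a\beta\,\dd\psi_a,
\]
so $\Lip(g)\le M+\eps+3\eta\Lambda\le M+4\eps$.

If $x\in K\cap\supp\psi_a$, then $|x-a|\le5r$. Hence $|u_a(x)-h(x)|\le2\eta$ and $\|\dd(u_a)_x-L_x\|\le2\eps$. It follows that, on $K$, we have $g=\sum_a\psi_au_a$, $|f-g|\le\eta$ and $\|\dd g-L\|\le5\eps$.

It remains to estimate $\Lip(f-g)$ on $K$. Pairs at distance greater than $r$ give a quotient of at most $2\eta/r\le2\eps$. If $|x-x'|\le r$, write $w_a=u_a-f$ and
\[
(g-f)(x')-(g-f)(x)=\sum_a\psi_a(x')\bigl[w_a(x')-w_a(x)\bigr]+\sum_a\bigl[\psi_a(x')-\psi_a(x)\bigr]w_a(x).
\]
By \eqref{eq:support}, in every nonzero term both points lie in $K\cap\bar B(a,5r)$, where $w_a$ is $2\eps$-Lipschitz and bounded by $\eta$. So the right hand side is at most $3\eps|x-x'|$ in absolute value.
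\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Suppose first that $X$ is compact, and put $\eps_j=2^{-j-1}\eps$. For $j\ge1$ let $g_j$ be given by Lemma~\ref{lem:scalar}, with $\eps_j$, for the jet
\[
\Bigl(f-\sum_{i<j}g_i,\ L-\sum_{i<j}\dd g_i\Bigr).
\]
Then $\Lip(g_1)\le\|(f,L)\|+\eps_1$ and $\Lip(g_j)\le\eps_{j-1}+\eps_j$ for $j\ge2$. The series $\sum_jg_j$ converges to $f$ on $X$, and the series of differentials converges uniformly on $Y$. The sum is the required extension.

For proper $X$, let $A$ be a maximal $1$-separated subset of $X\setminus B(0,2)$, and choose $\ell_a\in Y^*$ of norm one with $\ell_a(a)=|a|$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. The sum
\[
D(y)=\sum_{a\in A}|a|\,\chi\bigl(\ell_a(y)/|a|\bigr)
\]
is finite on bounded sets, since only the points with $|a|\le4|y|$ contribute. So $D\in C^1(Y)$. If $x\in X$ and $|x|\ge2$, a point $a\in A$ with $|x-a|<1$ shows that $D(x)\ge|x|-1$.

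Take a smooth locally finite partition of unity $(\varphi_k)$ on $\R$ with compact supports. The sets $X\cap D^{-1}(\supp\varphi_k)$ are compact. Let $\tilde f_k$ extend the jet from the $k$-th of them, with $\tilde f_k=0$ if it is empty. Then $\sum_k(\varphi_k\circ D)\tilde f_k$ extends the jet from $X$.
\end{proof}

\begin{remark}
By extending the elements of a Hamel basis of the space of jets, one obtains from Theorem~\ref{thm:scalar} a Whitney operator for real jets in every Banach space. So the statement quoted from \cite{BDS} is true with no assumption on the norm. By Theorem~\ref{thm:main}, in a space that is not Asplund such an operator on a segment is never pointwise continuous.
\end{remark}

\phantomsection
\end{document}
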